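# A sharp limit on the coupling for multiply quantized vortices in trapped Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strong the interaction can be if a $q$-fold quantized vortex is to be the Gross–Pitaevskii ground state, when both the trap and the rotation frequency may be chosen freely. For planar traps that do not decrease away from the axis, the largest such coupling is finite for every $q\ge2$ and equals $(3\pi/4+o(1))\,q\ln q$ for large $q$. A hard-walled box attains this limit, and all traps that attain it produce the same limiting density profile. The result extends, with sharp constants, to traps with a central barrier and to three dimensions.

## I. Introduction

In a bulk superfluid, a vortex with $q\ge2$ quanta of circulation lowers its energy by splitting. A trap can prevent this. Lundh [1] showed by perturbation theory that a trap steeper than harmonic makes such a vortex the ground state at weak coupling. He argued that it must split above a critical coupling $g_{cq}$, and computed $g_{c2}$ in two dimensions. The value grows with the steepness of the trap. This raises the question whether a suitable trap can make $g_{cq}$ arbitrarily large, and if not, which trap is best.

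Later work has treated one trap, or one family of traps, at a time. Phase diagrams have been computed for anharmonic traps and hard walls [2,3], and for traps with a pinning barrier [4]. Seiringer [5] proved that, for a given trap and a given frequency $\Omega>0$, no ground state is axially symmetric at large coupling. His threshold depends on both.

For rapid rotation, the transition to a giant vortex predicted in Ref. [6] has been analyzed rigorously for the disc [7–9] and for power laws [10]. In the disc, Correggi, Rougerie and Yngvason [7] proved that the bulk is free of vortices below a coupling which, in our notation, is $(3\pi/4)q\ln q$. Rougerie [8] proved this threshold optimal for Neumann walls, and Ref. [9] proved the absence of bulk vortices for Dirichlet walls. The constant is therefore known for the disc. We show that it is the limit for all traps at once.

We set $\hbar=m=1$ and minimize

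$$E[\psi]=\int\Big(\tfrac12|\nabla\psi|^2+V|\psi|^2-\Omega\,\psi^*\hat L_z\psi+\tfrac g2|\psi|^4\Big),\qquad g>0, \tag{1}$$

over normalized $\psi\in H^1\cap L^4$ with $\int(V+r^2)|\psi|^2<\infty$. In two dimensions $g=4\pi\nu a_s$ as in Ref. [1], where $\nu$ is the number of particles per unit length and $a_s$ the scattering length. In three dimensions $g=4\pi Na_s$, and the height $z$ ranges over a line, an interval or a circle. A *$q$-vortex* is a state $f\,e^{iq\theta}$ with $f$ independent of $\theta$.

Fix $b\ge0$. We call an axially symmetric, measurable potential $V$ with values in $[0,\infty]$ *admissible* if

$$V-\frac{bq^2}{2r^2}\quad\text{is nondecreasing in } r\text{ at every height.} \tag{2}$$

For $b=0$ this covers all power laws, the anharmonic traps of Ref. [1], and hard walls. For $b>0$ it also allows a barrier whose outward force is at most $b$ times the centrifugal force $q^2/r^3$ of the vortex.

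Let $G_q(b)$ be the supremum of the couplings at which a $q$-vortex is a two-dimensional ground state, for some admissible $V$ and some $\Omega$.

**Theorem.**

(i) $G_q(b)<\infty$ for every $q\ge2$.

(ii) As $q\to\infty$,
$$G_q(b)=\Big(\frac{3\pi}4+o(1)\Big)(1+b)\,q\ln q .$$
This value is attained by $V=bq^2/2r^2$ inside a hard wall, which for $b=0$ is the box.

(iii) Suppose that a three-dimensional ground state is a $q$-vortex and occupies a set of heights of total length $Z$. Then $g/Z\le(3\pi/4+o(1))(1+b)\,q\ln q$, uniformly in admissible $V$ and in $\Omega$. The constant is attained in a cylinder with periodic ends. If the set of heights holds only half of the particles, then $g/Z\le C(b)\,q\ln q$ for large $q$.

(iv) Along any sequence of $q$-vortex ground states that attains the limit in (ii) or (iii), the distribution of
$$y=\sqrt{q/\ln q}\;\ln\big(r\sqrt{\Omega/q}\big)$$
converges weakly to the density $\frac83(y+1/\sqrt3)$ on $[-1/\sqrt3,\,1/(2\sqrt3)]$.

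Section II derives two inequalities in which the trap does not appear. Section III obtains all the upper bounds from them. Section IV shows that the limit is reached, and discusses a conflict with one statement of Ref. [9].

## II. Vortex rings and pressure balance in a general trap

Let $\psi=fe^{iq\theta}$ be a ground state with $q\ge2$. We may take $f\ge0$. Put $s=\ln r$, $Q^2=(1+b)q^2$ and

$$n(s)=2\pi\!\int f^2dz,\qquad k(s)=2\pi\!\int(\partial_sf)^2dz,\qquad p(s)=2\pi g\!\int f^4dz .$$

In two dimensions we omit the $z$ integrals and set $Z=1$. Thus $\int ne^{2s}ds=1$, and the interaction energy is $\frac12\int pe^{2s}ds$. Constants $C,c>0$ may depend on $b$, but never on $V$, $\Omega$ or $g$.

Comparison with $\psi e^{\pm i\theta}$, as in Ref. [5], gives

$$(q-\tfrac12)\int n\,ds\le\Omega\le(q+\tfrac12)\int n\,ds . \tag{3}$$

### A. Moving quanta into a ring

We first move $m$ quanta from the axis to a ring, keeping the mass on every circle fixed. The potential energy is then unchanged.

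On the cylinder $(\sigma,\varphi)\in\mathbb R\times S^1$, let $\varrho$ be the distance to the origin. Fix a unimodular function $h_0$, smooth away from the origin, which equals $e^{-i\varphi}$ for $\sigma\le-1$, equals $1$ for $\sigma\ge1$, and equals $(\sigma+i\varphi)/\varrho$ near the origin. For a core radius $0<\eta\le\frac12$ set

$$h_1=\min(1,\varrho/\eta)\,h_0,\qquad h=h_1/\langle|h_1|^2\rangle^{1/2},$$

where brackets denote the average over $\varphi$. Define

$$K(\sigma)=\langle|\nabla h|^2\rangle,\qquad j(\sigma)=\langle\operatorname{Im}h^*\partial_\varphi h\rangle,\qquad W(\sigma)=\langle(|h|^2-1)^2\rangle .$$

Then $(K,j,W)=(1,-1,0)$ for $\sigma\le-1$, and all three vanish for $\sigma\ge1$.

The normalizing factor differs from $1$ only for $|\sigma|<\eta$. There it is $1+O(\eta)$ and has bounded derivative, and this strip contributes $O(1)$ to $\int|\nabla h_1|^2$. Hence

$$\int_{-1}^1K\le\ln\frac1\eta+C,\qquad\int_{-1}^1|j|\le C,\qquad\int_{-1}^1W\le C\eta^2 .$$

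For an integer $m\ge1$ and $a\in\mathbb R$, the state $\psi\,h(m(s-a),m\theta)$ is normalized. Subtracting $E[\psi]$ from its energy gives

$$0\le\int\Big[\tfrac12m^2K+m(q-\Omega e^{2s})\,j\Big]n\,ds+\tfrac12\int Wpe^{2s}ds , \tag{4}$$

with $K,j,W$ evaluated at $m(s-a)$. The cross term $f\nabla f\cdot\nabla|h|^2$ drops out because $\langle|h|^2\rangle=1$.

### B. Moving mass towards the axis

We need some decay at the axis. Stationarity under the normalized variation $f\to(1+\tau\zeta(s))f$, with $\zeta\ge0$, gives

$$\int\zeta\,(k+q^2n+2pe^{2s})\,ds\le\int n\,(2\mu e^{2s}\zeta+\tfrac12\zeta'')\,ds .$$

Here $\mu$ is the chemical potential in the laboratory frame, and we have dropped the nonnegative potential and axial kinetic terms.

Take $\zeta=(\epsilon+e^s)^{-t}$ with $0\le t\le q$, so that $\zeta''\le q^2\zeta$. For sufficiently negative $s$, the right side is absorbed by the left. Letting $\epsilon\to0$ yields

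$$\int e^{-ts}(n+k+pe^{2s})\,ds<\infty,\qquad0\le t\le q. \tag{5}$$

Now transport the density inward along the flow $\dot s=-\chi(s)$, with $\chi\ge0$ smooth and compactly supported. The angular momentum and the axial kinetic energy are unchanged. By Eq. (2), the potential energy increases by no more than it would for $V=bq^2/2r^2$.

The first variation of $f$ is $\chi\partial_sf+(\chi+\frac12\chi')f$. Since the energy cannot decrease,

$$0\le\int\Big[(\chi+\chi')k+\tfrac12(2\chi+\chi')pe^{2s}+\big(Q^2\chi-\tfrac12\chi''-\tfrac14\chi'''\big)n\Big]ds .$$

By Eq. (5) and a cutoff, this extends to any $\chi\ge0$ which, together with three derivatives, is $O(e^{-ts})$ for some $t\in[2,q]$.

Choose $\chi=e^{-2s}\beta$ with $\beta\ge0$ nonincreasing. Then $\chi+\chi'\le0$, and we obtain

$$\int|\beta'|\,p\,ds\le\int\big(2Q^2\chi-\chi''-\tfrac12\chi'''\big)n\,ds . \tag{6}$$

Apart from quantum corrections, this says that the pressure at a given radius cannot exceed the total outward force on the gas inside it.

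## III. Upper bounds on the critical coupling

### A. Fixed quantum number

We prove (i). In this subsection constants may depend on $q$.

Put $u=\sqrt g\,f$, $U=u^2$ and $V_1=V-bq^2/2r^2$. Then $u\in H^1(\mathbb R,ds)$, and inside any hard wall $u$ is positive and solves

$$u''=\big[Q^2+2e^{2s}(V_1+U-\mu)\big]u . \tag{7}$$

A rescaling of lengths preserves $g$ and Eq. (2). We may therefore assume that $\max U=U(s_*)=1$. Let $A(s)=\int_{-\infty}^sU$.

*Step 1: a lower bound on $A$.* We have $\mu-V_1\ge1$ for $s<s_*$. Otherwise, as $V_1$ is monotone, $u$ would be strictly convex near its maximum. Hence $u''\le Q^2u$ for $s<s_*$, and integration of $(e^{Qs}(u'-Qu))'\le0$ gives $u'\le Qu$ there.

Let $e^{2s_0}=8Q^2$. There is a point $s_1\le\min(s_*,s_0+1)$ with $U(s_1)\ge\frac12$. If not, then $s_*>s_0+1$ and $u''\le-7Q^2u$ on $[s_0,s_0+1]$. Since $7Q^2>\pi^2$, this contradicts $u>0$. It follows that

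$$A(s_0+1)\ge A(s_1)\ge\frac1{4Q}. \tag{8}$$

*Step 2: a lower bound on $\Omega$.* Use Eq. (4) with $m=1$ and $\eta=\frac12e^{-S'}$, where $S'\ge0$. Recall that $U^2\le U$. If $a\le S'$ and $\Omega e^{2a+2}\le10^{-2}$, then

$$(q-0.51)\,A(a-1)\le\int_{a-1}^{a+1}H(s-a)U(s)\,ds , \tag{9}$$

where $H=\frac12K+q|j|+\frac12e^{2S'+2}W$ satisfies $\int_{-1}^1H\le\frac12S'+C$.

Take $S'=2S$ and integrate over $a\in[S,2S]$. Provided that $\Omega e^{4S+2}\le10^{-2}$, we get

$$1.49\,S\,A(S-1)\le(S+C)\big[A(2S+1)-A(S-1)\big].$$

Thus $A(2S+1)\ge2.4\,A(S-1)$ for all such $S\ge S_0$, where $S_0\ge s_0+2$ is a constant.

Set $S_{i+1}=2S_i+2$. If the proviso holds for $S_0,\dots,S_{i-1}$, then Eq. (8) and $U\le1$ give

$$\frac{2.4^i-1}{4Q}\le A(S_i-1)-A(S_0-1)\le2^i(S_0+2).$$

This is false for large $i$. Therefore $\Omega\ge c$.

*Step 3: the bound on $g$.* Define $a$ by $\Omega e^{2a+2}=10^{-2}$. Then $a\le C$, and Eq. (9) with $S'=\max(a,0)$ gives $A(a-1)\le C$. Since $2\pi\int Ue^{2s}ds=g$, Eq. (3) implies, for any $S>0$,

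$$g\Omega\le2\pi(q+\tfrac12)\int U\,ds\le C(1+S)+Ce^{-2S}g\Omega .$$

A large constant $S$ gives $g\Omega\le C$. Hence $g\le C$, which proves (i).

### B. Large quantum numbers

Consider any sequence of $q$-vortex ground states with $q\to\infty$, in two or three dimensions, in arbitrary admissible traps. Rescale lengths so that $\Omega=q$, which preserves $g/Z$. Set

$$\Lambda=\ln q,\qquad\ell=\sqrt{\Lambda/q},\qquad m=\lceil\sqrt q\rceil,\qquad\eta=q^{-1/4},$$

and

$$y=s/\ell,\qquad\rho_q(y)=\ell\,n(\ell y),\qquad I(t)=\int ne^{-ts}ds .$$

By Eq. (3), $I(0)=1+O(1/q)$.

*Step 1: the gas lies in a ring of width $\ell$.* Let $t=1/\ell$. Equation (6) with $\chi=e^{-ts}$ gives

$$\int e^{-ts}pe^{2s}ds\le Cq^2\ell\,I(t). \tag{10}$$

Integrate Eq. (4) against $e^{-ta}da$. Since $t/m\to0$,

$$\int Ke^{t\sigma/m}d\sigma\le\frac mt+C\Lambda,\qquad\int je^{t\sigma/m}d\sigma=-\frac mt+O(1).$$

Together with Eq. (10), this yields

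$$q\,[I(t)-I(t-2)]\le C\Big[m+t\Lambda+\frac{\eta^2q^2}{m^2}\Big]I(t)\le Cq\ell\,I(t).$$

The function $\ln I$ is convex, so $I(t)\le I(0)\,[I(t)/I(t-2)]^{t/2}\le C$. We conclude that

$$\int e^{-y}\rho_q\,dy\le C,\qquad\int e^{-y}pe^{2s}ds\le Cq^2\ell . \tag{11}$$

On the outer side, the normalization gives

$$\int y\rho_q\,dy\le\int\frac{e^{2\ell y}-1}{2\ell}\,\rho_q\,dy=\frac{1-I(0)}{2\ell}\to0 . \tag{12}$$

Hence a subsequence of $\rho_q$ converges weakly to a probability measure $\rho$ with $\int y\,d\rho\le0$. The particle distribution $e^{2\ell y}\rho_q$ has the same limit.

These estimates already give the last statement of (iii). For a large constant $Y$, the annulus $|y|\le Y$ holds at least three quarters of the particles. Its intersection with the given set of heights holds at least one quarter, and has volume at most $C\ell Z$. The Cauchy–Schwarz inequality and Eq. (11) give $g/(\ell Z)\le Cq^2\ell$, that is, $g/Z\le Cq\Lambda$.

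*Step 2: the limit of the ring inequality.* Let $\alpha\ge0$ be smooth with compact support, and put $X(y)=\int_y^\infty\alpha$. Since $m\ell\ge\sqrt\Lambda$, we have, uniformly in $s$,

$$\int\alpha(a/\ell)\,K\,da\le C\ell+\frac\Lambda{4m}\big[\alpha(y)+o(1)\big],$$

$$\int\alpha(a/\ell)\,j\,da=-\ell\,\big[X(y)+o(1)\big],\qquad\int\alpha(a/\ell)\,W\,da\le\frac{C\eta^2}m .$$

All three integrals vanish when $y$ exceeds a fixed number.

Integrate Eq. (4) against $\alpha(a/\ell)\,da/(m\Lambda)$. By Eq. (11), the term with $W$ is $O(\Lambda^{-1/2})$. Also $(q\ell/\Lambda)(1-e^{2\ell y})\to-2y$, and Eq. (11) justifies passing to the limit. We find

$$-2\int yX\,d\rho\le\frac18\int\alpha\,d\rho .$$

As $\alpha$ is arbitrary,

$$P(y):=-\int_{-\infty}^yy'\,d\rho(y')\le\frac{\rho}{16} \tag{13}$$

in the sense of measures.

*Step 3: the limit of the pressure inequality.* Suppose now that the gas occupies a length $Z$, so that $p\ge gn^2/(2\pi Z)$. Suppose also that along the sequence

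$$\frac g{2\pi Z(1+b)q\Lambda}\ge\gamma>0 .$$

Use Eq. (6) with $\beta=X(s/\ell)$. The terms with $\chi''$ and $\chi'''$ contribute $O(\ell^{-3})=o(q^2)$, so

$$\gamma\int\alpha\rho_q^2\,dy\le2\int X\,d\rho+o(1).$$

By weak lower semicontinuity in $L^2_{\rm loc}$, the measure $\rho$ has a density, and

$$\gamma\rho(y)^2\le2M(y),\qquad M(y)=\int_{-\infty}^y\rho . \tag{14}$$

*Step 4: the extremal problem.* Let $y(\tau)$, $0<\tau<1$, be the quantile function of $\rho$. By Eq. (14), $\sqrt M$ has slope at most $1/\sqrt{2\gamma}$. Therefore

$$D(\tau)=y(\tau)-\sqrt{2\gamma\tau}$$

is nondecreasing. Since $\int y\,d\rho\le0$,

$$\int_0^\tau D\le\tau\int_0^1D\le-\tfrac23\sqrt{2\gamma}\;\tau .$$

It follows that

$$P(y(\tau))=-\int_0^\tau y(\tau')\,d\tau'\ge\tfrac23\sqrt{2\gamma}\,(\tau-\tau^{3/2}).$$

On the other hand, Eqs. (13) and (14) give $P\le\frac1{16}\sqrt{2M/\gamma}$, which holds everywhere by continuity. At $\tau=\frac14$ the two bounds read

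$$\frac{\sqrt{2\gamma}}{12}\le\frac1{32}\sqrt{\frac2\gamma},\qquad\text{so}\qquad\gamma\le\frac38 .$$

This proves the upper bounds in (ii) and (iii). They are uniform because the sequence of traps and frequencies was arbitrary.

If the limit is attained, Eq. (14) holds with $\gamma=\frac38$, and the inequalities for $D$ at $\tau=\frac14$ are equalities. Then $D$ is constant and equals $-1/\sqrt3$. This is the profile in (iv). Every convergent subsequence has this limit, so (iv) follows.

## IV. Multiply quantized vortices in the optimal trap

Let $V=bq^2/2r^2$ for $r<1$, with a hard wall at $r=1$. Fix $\varepsilon\in(0,1)$, and keep $\Lambda$ and $\ell$ as above. We construct a $q$-vortex ground state with

$$g=(1-\varepsilon+o(1))\,\frac{3\pi}4(1+b)\,q\Lambda . \tag{15}$$

We use the energy splitting of Ref. [11] and the potential function of Refs. [7,9]. The separate treatment of the bulk and the dilute regions follows Aftalion, Jerrard and Royo-Letelier [12].

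### A. The density profile

Set

$$d^2=\tfrac34(1-\varepsilon)\ell^2,\qquad x=s+d,\qquad\mu=\tfrac12Q^2e^{2d},\qquad T(s)=\mu-\tfrac12Q^2e^{-2s}.$$

The function $T$ is increasing and vanishes at $x=0$. Minimize $\int(u'^2-2e^{2s}Tu^2+e^{2s}u^4)\,ds$ over $H_0^1(-\infty,0)$. The minimum is negative because $q^2d^3\to\infty$. We obtain a positive solution of

$$u''=2e^{2s}(U-T)u,\qquad U=u^2 .$$

At its first critical point $s_*$ we have $U\le T$. Since $T$ increases, $u$ is concave and decreasing from there on. Thus $U$ has a single maximum, and $U\le T(0)$.

Put $\delta=q^{-3/5}$ and $B=q^{7/5}$. We claim that

$$U=Q^2\max(x,0)+O(B)\qquad\text{for }-2d\le s\le-\delta . \tag{16}$$

For the lower bound, every interval of length $\delta$ in $[-1,0]$ contains a point with $U\ge T-B$. Otherwise $u''\le-cBu$ on it, and $u$ would vanish because $B\delta^2\to\infty$. As $U$ has a single maximum, $U(s)\ge T(s-\delta)-B$.

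For the upper bound, $U\le T$ when $s\ge s_*$. Suppose that $s<s_*$ and $U(s)>\max(T(s+\delta),0)+B$. Then $u$ increases and obeys $u''\ge cBu$ on $[s,s+\delta]$. It grows by a factor $\cosh(cq^{1/10})$, which contradicts $U\le T(0)$. This proves Eq. (16).

In the hole $x<0$ we have $u''\ge q^2Y^2u$, where $Y=\sqrt{1-e^{2x}}$ is decreasing. Comparison with an exponential on $(-\infty,s)$ gives

$$U'\ge2qYU\qquad(x<0). \tag{17}$$

Hence $U$ decays on a scale shorter than $\delta$ for $x\le-\delta$.

Define

$$g=2\pi\int Ue^{2s}ds,\qquad\Omega=q\,\frac{\int U\,ds}{\int Ue^{2s}ds},\qquad F(s)=\int_{-\infty}^sU\,(q-\Omega e^{2s'})\,ds' .$$

Then $F(0)=0$. Also $F\ge0$, since $F'$ changes sign only once. Equations (16) and (17) give $g=\pi Q^2d^2(1+o(1))$, which is Eq. (15). They also give

$$q-\Omega e^{2s}=q\big(1-e^{2(x-x_0)}\big),\qquad x_0=\tfrac23d\,\big(1+O(q^{-1/10})\big),$$

and, for $0\le x\le d$,

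$$F=\tfrac23qQ^2x^2(d-x)+O(q^{-1/10}q^3d^3).$$

Let $\lambda=d/\Lambda^2$, and call $\mathcal B=\{\lambda\le x\le d-\lambda\}$ the bulk. There

$$\frac{2F}U=\frac43q\,x(d-x)+o(1)\le(1-\varepsilon)\frac\Lambda4+o(1). \tag{18}$$

In the hole and near the edges we have

$$2F\le U\quad(x\le-\lambda),\qquad F\le\frac{CU}\Lambda\quad(-\lambda\le x\le2\lambda\ \text{ or }\ x\ge d-2\lambda). \tag{19}$$

We check the three regions in turn.

- For $x\le-\lambda$, put $\vartheta=e^{-2x_0}$. By Eq. (17),
$$U'-2F'\ge2qU(1-Y)\big[\vartheta Y-(1-\vartheta)\big].$$
This is nonnegative because $Y\ge c\sqrt\lambda\gg d$. Integration gives $2F\le U$.
- For $-\lambda\le x\le2\lambda$, the function $U$ is increasing. Thus $F$ exceeds its value at $x=-2\lambda$ by at most $Cqd\lambda U\le CU/\Lambda$. That value is at most $Ue^{-cq\lambda^{3/2}}$, by Eq. (17) and the previous case.
- For $x\ge d-2\lambda$, either $U$ is already decreasing or it is comparable to its maximum. Thus $F\le Cqd\int_s^0U\le CU/\Lambda$.

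### B. The cost of a vortex

For a complex function $v$ on an open set $O\subset\mathbb R^2$, write

$$Jv=\det\nabla v,\qquad e_\epsilon(v)=\tfrac12|\nabla v|^2+\frac{(1-|v|^2)^2}{4\epsilon^2}.$$

We use Jerrard's weighted Jacobian estimate [13], in the form of Lemma 4.1 of Ref. [12]. It states that there is a universal $C$ such that, for $\kappa\in(1,2)$, $\epsilon\in(0,1)$, $v\in H^1(O)$ and Lipschitz $\phi$ with compact support in $O$,

$$\Big|\int\phi Jv\Big|\le\frac\kappa{|\ln\epsilon|}\int|\phi|e_\epsilon+C\epsilon^{\frac{\kappa-1}{50}}\big(1+\|\phi\|_{W^{1,\infty}}\big)\Big(\|\phi\|_\infty+1+\int_{\operatorname{supp}\phi}(|\phi|+1)e_\epsilon\Big).$$

We need a version with no additive constant. For smooth $v$,

$$\Big|\int\phi Jv\Big|\le\frac\kappa{|\ln\epsilon|}\int|\phi|e_\epsilon+C\epsilon^{\frac{\kappa-1}{50}}\|\phi\|_{W^{1,\infty}}\int_Oe_\epsilon . \tag{20}$$

By homogeneity we may assume $\|\phi\|_{W^{1,\infty}}=1$. If $\int_Oe_\epsilon\ge\pi/8$, Eq. (20) follows from the quoted estimate.

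Otherwise the image of $v$ has area at most $\int|Jv|<\pi/8$. So $v$ omits a set of values $w_0$ in the disc $|w_0|<\frac12$ of area at least $\pi/8$. For each such value, choose a diffeomorphism $\Phi$ of the plane with $\Phi(w_0)=0$ which is the identity for $|w|\ge\frac34$. We can do so with uniform bounds on the derivatives of $\Phi$ and $\Phi^{-1}$.

Away from $w_0$, the exterior derivative of

$$\omega=\tfrac12\big(|w|^2\,d\arg w-d\arg\Phi(w)\big)$$

is the area form. Moreover $|\omega|\le C\,|1-|w|^2|\,(1+|w-w_0|^{-1})$. Integrate $\int\phi Jv=\int\phi\,d(v^*\omega)$ by parts, and average over the omitted values. The result is

$$\Big|\int\phi Jv\Big|\le C\int_O\big|1-|v|^2\big|\,|\nabla v|\le C\epsilon\int_Oe_\epsilon ,$$

which proves Eq. (20).

### C. Minimality

Consider, without any constraint on the norm, the functional

$$\mathcal G[\Psi]=\int\Big(\tfrac12|\nabla\Psi|^2+(V-\mu+q\Omega)|\Psi|^2-\Omega\Psi^*\hat L_z\Psi+\tfrac12|\Psi|^4\Big).$$

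For normalized $\psi$ we have $\mathcal G[\sqrt g\,\psi]=g(E[\psi]-\mu+q\Omega)$. It is therefore enough to show that $ue^{iq\theta}$ minimizes $\mathcal G$.

By density we may take $\Psi=ue^{iq\theta}v$, with $v$ smooth and compactly supported in $s<0$. Use the equation for $u$, and integrate the term $F'\operatorname{Im}v^*\partial_\theta v$ by parts. This gives

$$\mathcal G[\Psi]-\mathcal G[ue^{iq\theta}]=\iint\Big[\tfrac12U|\nabla v|^2+\tfrac12U^2e^{2s}(1-|v|^2)^2-2FJv\Big]ds\,d\theta , \tag{21}$$

where derivatives refer to $(s,\theta)$.

Outside $\mathcal B$ the integrand is nonnegative, by Eq. (19) and $2|Jv|\le|\nabla v|^2$. Inside $\mathcal B$ the first two terms are at least $Ue_\xi(v)$, where $\xi^{-2}=2\min_{\mathcal B}Ue^{2s}$.

Choose a cutoff $0\le\zeta(s)\le1$ supported in the interior of $\mathcal B$, equal to $1$ for $2\lambda\le x\le d-2\lambda$, and with $|\zeta'|\le C/\lambda$. By Eq. (19),

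$$\Big|\int_{\mathcal B}2(1-\zeta)FJv\Big|\le\frac C\Lambda\int_{\mathcal B}Ue_\xi .$$

For the remaining part, measure lengths in units of $d$. The core parameter becomes $\epsilon=\xi/d=q^{-1/4+o(1)}$, and

$$\|2\zeta F\|_{W^{1,\infty}}\le C\Lambda^5\min_{\mathcal B}U .$$

Split $2\zeta F$ by a partition of unity in $\theta$, with cells of unit size and bounded overlap. Apply Eq. (20) in each cell and sum. With Eq. (18) we obtain

$$\Big|\int2\zeta FJv\Big|\le\big[\kappa(1-\varepsilon)+o(1)\big]\int_{\mathcal B}Ue_\xi .$$

Choose $\kappa$ with $\kappa(1-\varepsilon)<1$. Then Eq. (21) is nonnegative for large $q$, and the $q$-vortex is a ground state. Since $\varepsilon$ is arbitrary, Eq. (15) completes the proof of (ii).

In a periodic cylinder of length $Z$, apply the same inequality at every height and drop the axial kinetic energy. The $z$-independent vortex is then a ground state with $g/Z$ given by Eq. (15). This completes (iii).

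For $b=0$, our conclusion is incompatible with Theorem 1.6 of Ref. [9], which asserts that no minimizer in the Dirichlet disc is an angular momentum eigenfunction when $g$ and $\Omega/\sqrt g$ are large. That assertion rests on a negative direction of the second variation. One can check, without any Jacobian estimate, that there is no such direction at our parameters.

For $v=1+v_1+iv_2$, the term $-2\int\zeta FJv$ equals $2\int(\zeta F)'v_1\partial_\theta v_2$. In $\mathcal B$ we have $|(\zeta F)'|\le C\Lambda^3\sqrt q\,U=o(U^{3/2})$. This term is therefore absorbed by $\frac12U|\nabla v|^2+2U^2e^{2s}v_1^2$, and Eq. (19) controls the rest. We conclude that the assertion cannot hold in this part of its stated range. We have used no result of Ref. [9], and Sections II and III are independent of this point.

## V. Conclusions

No choice of planar trap without a central barrier, and no choice of rotation frequency, can make a vortex with given $q\ge2$ the ground state beyond a fixed coupling. In particular, the curve $g_{c2}$ of Ref. [1] stays bounded as the power of the trap tends to infinity. For large $q$ the limit is

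$$\nu a_s\simeq\tfrac3{16}\,q\ln q ,$$

and the box reaches it. A barrier that exerts $b$ times the centrifugal force raises the limit by the factor $1+b$ and no more. For $b=0$, an equivalent statement is that at large $g$ an axially symmetric ground state has either $|q|\le1$ or $|q|\ge(4/3\pi-o(1))\,g/\ln g$.

Two effects set the limit. A wide ring of condensate admits vortices, and a narrow ring can hold only as much pressure as the outward force supplies. The triangular profile makes the best use of both constraints.

We have not evaluated $G_q$ for small $q$ or quantified the $o(1)$. The asymptotic formula should not be used at small $q$: the value $g_{c2}=30.5$ reported in Ref. [1] for the quartic trap lies well above its leading term. Part (i) is proved only in two dimensions. The theorem does not address metastable vortices, or ground states in which a multiply quantized vortex is surrounded by singly quantized ones.

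## References

[1] E. Lundh, Phys. Rev. A **65**, 043604 (2002), arXiv:cond-mat/0103272.

[2] A. D. Jackson, G. M. Kavoulakis and E. Lundh, Phys. Rev. A **69**, 053619 (2004).

[3] G. M. Kavoulakis, arXiv:2603.29738; H. Perrin and G. M. Kavoulakis, arXiv:2610.18527.

[4] T. P. Simula, S. M. M. Virtanen and M. M. Salomaa, Phys. Rev. A **65**, 033614 (2002).

[5] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002), arXiv:math-ph/0110010.

[6] U. R. Fischer and G. Baym, Phys. Rev. Lett. **90**, 140402 (2003).

[7] M. Correggi, N. Rougerie and J. Yngvason, Commun. Math. Phys. **303**, 451 (2011), arXiv:1005.0686.

[8] N. Rougerie, Arch. Ration. Mech. Anal. **203**, 69 (2012), arXiv:1009.1982.

[9] M. Correggi, F. Pinsker, N. Rougerie and J. Yngvason, J. Stat. Phys. **143**, 261 (2011), arXiv:1012.1157.

[10] M. Correggi, F. Pinsker, N. Rougerie and J. Yngvason, J. Math. Phys. **53**, 095203 (2012); M. Correggi and D. Dimonte, arXiv:1508.07235.

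[11] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[12] A. Aftalion, R. L. Jerrard and J. Royo-Letelier, J. Funct. Anal. **260**, 2387 (2011), arXiv:1008.4801.

[13] R. L. Jerrard, ESAIM Control Optim. Calc. Var. **13**, 35 (2007), Lemma 8.
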